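# On soliton resolution for the generalized sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $u_{tx}=(1+\nu\partial_x^2)\sin u$ for $\nu>0$, the case left open in the inverse scattering analysis of Lenells and Fokas. For all finite-energy data with $\nu u_x^2\le 1$ we: (a) Prove that the solution resolves, in the uniform norm, into separating solitons as $t\to\infty$. (b) Identify the eigenvalues of these solitons, with multiplicity, in terms of the initial data. (c) Find the sharp energy below which the absence of eigenvalues is equivalent to decay. No smallness, weighted decay or spectral genericity is assumed.

## 1 Introduction

The equation
$$u_{tx}=(1+\nu\partial_x^2)\sin u,\qquad x\in\mathbb R,\quad t>0,\tag{1.1}$$
is an integrable deformation of the sine-Gordon (sG) equation due to Fokas [7]. Lenells and Fokas [12] found its Lax pair and, for $\nu<0$, expressed the solution of the initial-value problem through a Riemann–Hilbert problem. Their theorem assumes that a smooth decaying solution exists, and that the spectral function $a(\lambda)$ has finitely many zeros, all simple. They left the case $\nu>0$ open.

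We take $\nu>0$, rescale so that $\nu=1$, and determine the long-time behavior of every finite-energy solution with $|u_x|\le1$. Steeper data do not produce global decaying classical solutions (Proposition 2.1). The main result, Theorem 6.1, says that at large times the solution is a sum of separating solitons and a uniformly small remainder. A zero $\lambda_0$ of $a$ of multiplicity $m$ appears in exactly $m$ of the solitons, and these travel with velocity $-1-1/(4|\lambda_0|^2)$. The function $a$ may have infinitely many zeros, multiple zeros, and spectral singularities.

The main difficulty is that for $\nu=1$ the spectral problem changes type. It is focusing for real $\lambda$ with $|\lambda|<\frac12$ and defocusing for $|\lambda|>\frac12$, so neither unitarity nor self-adjointness controls the eigenfunctions. A trace formula with nonnegative terms takes their place.

Sections 2 and 3 construct the solution and develop the spectral theory. Section 4 describes the solitons. Section 5 shows that every limit of translates of a solution is a soliton, and section 6 assembles these limits.

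Earlier work on (1.1) includes the half-line problem for $\nu<0$ [11], Matsuno's multi-soliton formulas for both signs of $\nu$ [14], and integrable discretizations [17]. We know of no published result on the long-time behavior of general solutions. For the sG equation, asymptotics were obtained in [4] without solitons and in [3] for generic data in weighted spaces; see [8] for the derivative NLS equation. Results on real sG solutions do not transfer to $\nu>0$, because the transformation in [14] leads to complex sG solutions and degenerates where $|u_x|=1$.

Several ideas below come from other settings. Trace formulas were used to treat $L^2$ potentials by Deift and Killip [5], and to count eigenvalues for the derivative NLS equation by Bahouri and Perelman [1]. The principle that limits of translates are reflectionless is Remling's [16]. Rigidity of limit profiles is used for the Benjamin–Ono equation in [15]. The Wronskian in section 5.2 is that of the Mason–Stothers theorem, which Dyakonov [6] extended to analytic functions and inner factors.

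## 2 A Lax pair for finite-energy solutions

Write $q=u_x$. Let $\mathcal E$ be the set of real Lipschitz functions with $|q|\le1$ and $u(+\infty)=0$ for which
$$E(u)=\int_{\mathbb R}(1-\cos u)\,dx,\qquad P(q)=\int_{\mathbb R}\bigl(1-\sqrt{1-q^2}\bigr)dx$$
are finite. Then $u(-\infty)\in2\pi\mathbb Z$ and $P\le\|q\|_2^2\le2P$. A *solution* is a continuous function on $\mathbb R\times[0,\infty)$ that satisfies (1.1) with $\nu=1$ in distributions, with $u(\cdot,t)\in\mathcal E$ and $\sup_t(E+P)<\infty$.

### 2.1 Characteristics

Define $X(\xi,t)$ by $X_t=-\cos u(X,t)$ and $X(\xi,0)=\xi$. Put $w=u(X,t)$ and $\phi=\int_0^t\sin w\,dt'$. For a classical solution, $w_{\xi t}=X_\xi\sin w$ and $X_{\xi t}=w_\xi\sin w$. Therefore
$$X_\xi\pm w_\xi=(1\pm u_0')e^{\pm\phi},\tag{2.1}$$
$$\bigl((1-\cos w)X_\xi\bigr)_t=\tfrac12\bigl(w_t^2+(1-\cos w)^2\bigr)_\xi,\qquad \Bigl(X_\xi-\sqrt{X_\xi^2-w_\xi^2}\Bigr)_t=(1-\cos w)_\xi,\tag{2.2}$$
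where the last identity is used only when $|u_0'|\le1$.

**Proposition 2.1.** *(a) Every $u_0\in\mathcal E$ is the initial value of a solution.*

*(b) Suppose that $u\in C^2(\mathbb R\times[0,\infty))$ satisfies (1.1), that $E(u_0)<\infty$, and that $u,u_x,u_t\to0$ as $x\to+\infty$, locally uniformly in $t$. Then $|u_0'|\le1$.*

*Proof.* (a) Suppose first that $u_0=0$ for $\xi\ge R$. Since $|\phi|\le t$, Picard iteration solves the Volterra system
$$w=-\int_\xi^R(\sinh\phi+u_0'\cosh\phi)\,d\xi',\qquad \phi=\int_0^t\sin w\,dt'$$
globally, with $w=0$ for $\xi\ge R$. The function $X=\xi-\int_0^t\cos w\,dt'$ satisfies (2.1), so $e^{-t}\le X_\xi\le e^t$ and $|w_\xi|\le X_\xi$. Thus $u(X,t)=w$ defines a locally Lipschitz function with $|u_x|\le1$ and $(u_t-u_x\cos u)_x=\sin u$. Integrating (2.2) over $[\xi,\infty)\times[0,t]$ shows that $E$ and $P$ do not exceed their initial values, and that
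$$\int_0^\infty\bigl(w_t^2+(1-\cos w)^2\bigr)dt\le2E(u_0).\tag{2.3}$$
In particular $|u(x,t)-u(x,t')|\le|t-t'|+(2E(u_0)|t-t'|)^{1/2}$.

For general $u_0$, keep $u_0$ on $(-\infty,n]$ and join it linearly to zero on $[n,n+1]$. A subsequence of the resulting solutions converges locally uniformly. The limit is a solution, because $E$ and $P$ are lower semicontinuous.

(b) The first identity in (2.2) again gives (2.3). Hence $(w-\sin w)_t$ is integrable in $t$, and $w(\xi,t)$ has a limit in $2\pi\mathbb Z$ for each $\xi$. By (2.1), $w_\xi^2\ge (u_0')^2-1$. On an interval where $|u_0'|>1$ the limit would be strictly monotone in $\xi$, which is impossible. $\square$

### 2.2 The transfer matrix

Let $\sigma_j$ be the Pauli matrices, and put
$$\alpha=\tfrac12-\lambda,\qquad\beta=\tfrac12+\lambda,\qquad\kappa=\alpha\beta,\qquad\theta=\lambda(x+t)-\frac t{4\lambda},\qquad\eta=\operatorname{Im}\lambda .$$
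Then
$$\operatorname{Im}\theta=\eta\,\bigl(x-c(|\lambda|)t\bigr),\qquad c(\rho)=-1-\frac1{4\rho^2}.\tag{2.4}$$
For $\nu=1$ the Lax pair of [12] reads $\psi_x=L\psi$, $\psi_t=(L\cos u+N)\psi$, with
$$L=\begin{pmatrix}-i\lambda&i\alpha q\\ i\beta q&i\lambda\end{pmatrix},\qquad N=\frac1{4\lambda}\begin{pmatrix}i\cos u&2\alpha\sin u\\-2\beta\sin u&-i\cos u\end{pmatrix}.\tag{2.5}$$

For a solution, the coefficients are bounded and the compatibility condition holds in distributions. This suffices for a locally Lipschitz fundamental matrix $\Phi$ to exist (cf. [13]). Indeed, after mollifying the coefficients, the error in the compatibility condition is bounded and tends to zero in $L^1_{\rm loc}$. Integrating first along $x=0$ and then in $x$ gives equi-Lipschitz matrices, whose limit solves both equations.

For points $p,p'$ of the $(x,t)$ half-plane, set
$$T(p,p')=\Phi(p)\Phi(p')^{-1},\qquad h(p,p')=e^{i(\theta(p)-\theta(p'))}T_{11}(p,p').$$
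Write $f^*(\lambda)=\overline{f(\bar\lambda)}$, and let $\mathcal S$ be the real algebra of matrices
$$\begin{pmatrix}f&\alpha g\\-\beta g^*&f^*\end{pmatrix},\qquad f,g\ \text{analytic in }\mathbb C\setminus\{0\}.$$
It contains $L$ and $N$, so $T\in\mathcal S$. Also $\det T=1$. Hence, for real $\lambda\neq0$,
$$|h|\le1\quad\text{if }|\lambda|\le\tfrac12,\qquad |h|\ge1\quad\text{if }|\lambda|\ge\tfrac12.\tag{2.6}$$
If $T_1,T_2\in\mathcal S$ have determinant one and $\lambda$ is real with $|\lambda|>\frac12$, then
$$(T_1T_2)_{11}=f_1f_2(1-z),\qquad |z|=\prod_{j=1,2}\frac{|\kappa|^{1/2}|g_j|}{|f_j|},\tag{2.7}$$
and each factor in the product is less than one.

Finally, $1-\cos u$ and $q^2$ are integrable on every strip $\mathbb R\times[0,t]$. Far translates of the coefficients therefore converge in $L^2_{\rm loc}$ to those of $u=0$. By the Arzelà–Ascoli theorem,
$$T\bigl((Y,t),(Y,0)\bigr)\to e^{-i(\lambda-\frac1{4\lambda})t\sigma_3},\qquad Y\to\pm\infty,\tag{2.8}$$
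locally uniformly in $\lambda\ne0$.

## 3 Spectral analysis in the energy space

Convergence of analytic functions will always mean locally uniform convergence.

### 3.1 Eigenfunctions

For $\lambda\in\mathbb C_+$ we seek solutions of the $x$-part of the form
$$\psi_\pm=e^{\pm i\theta}\mu_\pm,\qquad\mu_-=(a_-,\beta b_-)^T,\qquad\mu_+=(\alpha b_+,a_+)^T.$$
The pair $(a_-,b_-)$ is defined by
$$a_-(x)=1+i\kappa\int_{-\infty}^xqb_-\,dy,\qquad b_-(x)=i\int_{-\infty}^xe^{2i\lambda(x-y)}qa_-\,dy.\tag{3.1}$$
The pair $(a_+,b_+)(x)$ is $(a_-,b_-)(-x)$ for the potential $-q(-x)$. Put
$$\gamma_\eta(q)=\iint_{y<x}e^{-2\eta(x-y)}|q(x)q(y)|\,dx\,dy.$$
By Plancherel's theorem, $\gamma_\eta\le\|q\|_2^2/(2\eta)$, and $\eta\gamma_\eta\to0$ as $\eta\to0$. Iteration of (3.1) gives analytic functions with
$$|a_\pm-1|\le e^{|\kappa|\gamma_\eta}-1,\qquad|b_\pm|\le\eta^{-1/2}\|q\|_2\,e^{|\kappa|\gamma_\eta}.\tag{3.2}$$
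Here $q$ may be restricted to the relevant half-line.

If $\psi$ solves the $x$-part and $e^{i\theta}\psi$ is bounded near $-\infty$, then its components satisfy (3.1) with $1$ replaced by a constant. So $\psi$ is a multiple of $\psi_-$. The analogous statement holds at $+\infty$. Together with (2.8), this shows that $\psi_\pm(p)=T(p,p')\psi_\pm(p')$ for all $p,p'$. Therefore
$$a(\lambda)=\det(\mu_-,\mu_+)=a_-a_+-\kappa b_-b_+=\lim_{x\to\mp\infty}a_\pm\tag{3.3}$$
is independent of $x$ and $t$. Its zeros are the *eigenvalues*. It satisfies $a(-\bar\lambda)=\overline{a(\lambda)}$, and so do $a_\pm$. By (3.2), as $\eta\downarrow0$,
$$a(\pm\tfrac12+i\eta)\to1,\qquad\limsup\eta\log|a(s+i\eta)|\le0\quad(s\in\mathbb R).\tag{3.4}$$

Expanding a vector $\ell'$ in the basis $\psi_\pm(p')$ gives
$$a\,T(p,p')\ell'=\psi_-(p)\det\bigl(\ell',\psi_+(p')\bigr)-\psi_+(p)\det\bigl(\ell',\psi_-(p')\bigr).\tag{3.5}$$
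In particular,
$$a\,h(p,p')=a_-(p)a_+(p')-\kappa\,b_+(p)b_-(p')e^{2i(\theta(p)-\theta(p'))}.\tag{3.6}$$
We write $a_I$ for the function $a$ of the potential $q1_I$. If $x'<x$, then $h((x,t),(x',t))=a_{(x',x)}$.

To study $\lambda\to0$, substitute $\psi=e^{iu\sigma_1/2}\chi$. Then
$$\chi_x=\lambda(-i\sigma_3+d\sigma_3+r\sigma_2)\chi,\qquad d=i(1-\cos u)+q\sin u,\qquad r=i\sin u+q\cos u.$$
Here $d\in L^1$, $\int d=iE$ and $r\in L^2$. Remove $d$ by the factor $\exp(\lambda\sigma_3\int^xd)$ and iterate as above. Along any ray in $\mathbb C_+$, the errors in the two components are $O(|\lambda|^2\gamma_\eta(r))=o(\lambda)$ and $O(|\lambda|^{1/2})$. Thus, as $\lambda\to0$ along such a ray,
$$a=\pm\bigl(1+iE\lambda+o(\lambda)\bigr),\qquad\mu:=(\mu_-/a,\ \mu_+)\to e^{iu\sigma_1/2}.\tag{3.7}$$
It follows that $E$ is conserved.

### 3.2 The initial-value problem

Along a characteristic the Lax pair reduces to $\psi_t=N\psi$. This holds for almost every $\xi$ by the chain rule, and then for all $\xi$ by continuity. It leads to a factorization problem of the kind introduced by Krichever [10].

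**Proposition 3.1.** *Fix $(\xi,t)$. There is a $Z\in\mathcal S$ of determinant one, entire of exponential type in $1/\lambda$, such that $Z(\lambda)\mu(\xi,0,\lambda)e^{-it\sigma_3/(4\lambda)}$ has a limit $\Lambda$ as $\lambda\to0$ along rays in $\mathbb C_+$. For every such $Z$,*
$$e^{iw(\xi,t)\sigma_1}=\sigma_3\Lambda^{-1}\sigma_3\Lambda.$$
*The solution is given by $u\bigl(\xi-\int_0^t\cos w\,dt',\,t\bigr)=w(\xi,t)$. In particular it is unique.*

*Proof.* The matrix $N$ is affine in $1/\lambda$, so $Z=T((X,t),(\xi,0))$ is entire of exponential type in $1/\lambda$. For this $Z$ the product equals $\mu(X,t,\lambda)e^{-i\lambda(X+t-\xi)\sigma_3}$, which tends to $e^{iw\sigma_1/2}$.

Let $\tilde Z$ be another such matrix. Then $\tilde ZZ^{-1}\in\mathcal S$ is bounded on the rays $\arg\lambda=\frac\pi4,\frac{3\pi}4$, and by symmetry on their conjugates. By the Phragmén–Lindelöf and Liouville theorems it is constant. Constant members of $\mathcal S$ are diagonal, so $\Lambda^{-1}\sigma_3\Lambda$ does not depend on $Z$. Thus $u_0$ determines $e^{iw}$, and continuity in $t$ determines $w$. $\square$

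### 3.3 A trace formula

In this subsection $q\in C_c^\infty(0,\infty)$ and $\max|q|<1$. Put $b=b_+(0)$, and note that $a=a_+(0)$. These functions are entire, and $|a|^2+\kappa|b|^2=1$ on $\mathbb R$.

We use the hyperbolic version of the gauge transformation in [12]. If $q=\tanh\zeta$, then $\chi=e^{\zeta\sigma_1/2}\psi$ satisfies
$$\chi_x=\Bigl(-i\lambda\sqrt{1-q^2}\,\sigma_3+\tfrac12(\zeta_x+iq)\sigma_1\Bigr)\chi.$$
This is a Zakharov–Shabat system with a smooth compactly supported potential. Hence $\hat a=e^{-iP\lambda}a$ and $\hat b=e^{-iP\lambda}b$ satisfy $\hat a=1+O(1/\lambda)$ and $\lambda\hat b=O(1/\lambda)$ in $\overline{\mathbb C}_+$. So $a$ has finitely many zeros $\lambda_j\in\mathbb C_+$, and
$$\hat a(\lambda)=\prod_j\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}\ \exp\Bigl(\frac1{\pi i}\int_{\mathbb R}\frac{\log|a(s)|}{s-\lambda}\,ds\Bigr).$$

On $[\frac12,\infty]$ we have $|\hat a|\ge1$. Take there the branch of $\arg\hat a$ that vanishes at infinity. Since $a(\frac12)=1$, its value at $\frac12$ is $-P/2$ modulo $2\pi$. Deforming $q$ to zero through $\epsilon q$, $0\le\epsilon\le1$, shows that the value is exactly $-P/2$. Computing the same value from the factorization, and using the symmetry $\lambda\mapsto-\bar\lambda$, we find
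$$P=2\sum_j\omega(\lambda_j)+\frac1\pi\int_{\mathbb R}\frac{\log|a(s)|}{s^2-\frac14}\,ds,\qquad\omega=\arg\frac\beta\alpha\in(0,\pi).\tag{3.8}$$
The integrand is nonnegative, and $\omega(\lambda)\ge\pi/2$ when $|\lambda|\ge\frac12$.

### 3.4 Boundary behavior

A *half-disc at $s\in\mathbb R$* is a set $D=\{|\lambda-s|<r,\ \eta>0\}$. Let $m$ be harmonic measure on $\partial D$ at a fixed point of $D$. A sequence $v_k$ of vector functions, analytic in $D$ and continuous on $\overline D$, is called *tame* if $\int\log^+|v_k|\,dm$ is bounded. By Jensen's inequality, this holds if $|\Gamma_kv_k|\le C$ for analytic functions $\Gamma_k$ with $|\Gamma_k|\le1$ that are bounded away from zero at one point.

**Lemma 3.2.** *Let $v_k$ be tame, and let $v_k\to v\not\equiv0$.*

*(a) If $|v_k|\le1$ on the diameter, then $\limsup_{\lambda\to s}|v(\lambda)|\le1$.*

*(b) If the $v_k$ are scalar, then $\int\bigl|\log|v_k|\bigr|dm$ is bounded. Moreover, if $D'$ is a smaller half-disc at $s$, the area integral of $\bigl|\log|v_k|\bigr|$ over $D'\cap\{\eta<\delta\}$ is $O(\delta)$, uniformly for large $k$.*

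*Proof.* Let $H_k$ be the harmonic extension of $\log^+|v_k|$ from $\partial D$. It is nonnegative, bounded at the base point, and majorizes $\log|v_k|$. In case (a) it vanishes on the diameter, so $H_k\le C\eta$ near $s$.

For (b), move the base point to a point where $v\ne0$. Jensen's inequality gives the first claim. The functions $H_k$ and $H_k-\log|v_k|$ are nonnegative, superharmonic, and bounded at the base point. Harmonic measure for $D\cap\{\eta>\eta_0\}$ dominates a fixed multiple of length on $D'\cap\{\eta=\eta_0\}$, for all small $\eta_0$. Their integrals over these segments are therefore uniformly bounded. $\square$

Call a pair $(f,g)$ with $f\not\equiv0$ *admissible with mass $K$* if it is the limit in $\mathbb C_+$ of pairs $(a,b)$ as in section 3.3, with $P\to K$. We then also call $f$ admissible. By $L^2$ approximation of the potential, the pairs $(a_\pm,b_\pm)(x,t)$ and the functions $a_I$ are admissible. Their mass is the value of $P$ on the corresponding interval. A nonzero limit of admissible functions of bounded mass is admissible.

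**Lemma 3.3.** *Let $(f,g)$ be admissible with mass $K$.*

*(a) $f$ has at most $K/\pi$ zeros with $|\lambda|\ge\frac12$.*

*(b) There is a zero-free analytic $G$ with $|G(i)|\ge e^{-K}$ such that $|G|$, $|Gf|$ and $|G\sqrt\kappa\,g|$ are at most one in $\mathbb C_+$. For $|\lambda|\le r<\frac12$ one has $|G|\ge e^{-C_rK}$.*

*(c) As $\lambda\to s$ in $\mathbb C_+$,*
$$\limsup\bigl(|f|^2+|\kappa||g|^2\bigr)\le1\quad\text{if }|s|<\tfrac12,\qquad\limsup\frac{|e^{iK\lambda}|^2+|\kappa||g|^2}{|f|^2}\le1\quad\text{if }\tfrac12<|s|\le\infty.$$

*Proof.* Let $(a_k,b_k)$ be the approximating pairs. Part (a) follows from (3.8) and Hurwitz's theorem.

For (b), let $G_k$ be the outer function with modulus $\min(1,1/|a_k|)$ on $\mathbb R$. The bounded analytic functions $G_k\hat a_k$ and $G_k\sqrt\kappa\,\hat b_k$ have modulus at most one on $\mathbb R$, hence in $\mathbb C_+$. The function $-\log|G_k|$ is the Poisson integral of $1_{|s|>1/2}\log|a_k|$, so (3.8) gives the lower bounds. Let $G$ be a subsequential limit.

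For (c) with $|s|<\frac12$, apply Lemma 3.2(a) to the tame sequence $(\hat a_k,\sqrt\kappa\,\hat b_k)$. For $|s|>\frac12$, take $\overline D\subset\{|\lambda|>\frac12\}$, using the variable $-1/\lambda$ if $s=\infty$. Let $\mathcal B_k$ be the Blaschke product of $\mathbb C_+$ formed with the zeros of $a_k$ in $\overline D$. Its degree is bounded by (3.8), so a subsequence converges to a finite Blaschke product. By Lemma 3.2(b), the vectors $\mathcal B_k\,(1,\sqrt\kappa\,\hat b_k)/\hat a_k$ are tame. They have length one on the diameter, so Lemma 3.2(a) applies. $\square$

## 4 Solitons

For $U\in\mathcal E$ we denote the objects of section 3.1 by capital letters: $M_\pm$, $A_\pm$, $B_\pm$, $A$. We call $U$ a *soliton* if the following conditions hold.

- **(S1)** $A=Ce^{i\tau\lambda}\mathcal B$, where $|C|=1$, $\tau\in\mathbb R$, and $\mathcal B$ is a Blaschke product with simple zeros. The zeros have a finite set $\Sigma\subset\mathbb R$ of limit points.
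- **(S2)** For each $x$, the formulas
$$A_+=AA_-^*,\qquad B_+=-AB_-^*\tag{4.1}$$
continue $M_+(x,\cdot)$ meromorphically to $\mathbb C\setminus\Sigma$.
- **(S3)** For each $x$ there is a real $y(x)$ such that $e^{-i\lambda y(x)}M_+(x,\lambda)$ is meromorphic at infinity.

On the real axis, (4.1) says that the reflection coefficient vanishes. This is the criterion used in [12, §4], and the term includes multi-solitons. If there are finitely many eigenvalues, then $e^{-i\lambda y}M_+$ is rational in $\lambda$. By (3.7), $U$ is recovered from $e^{iU/2}=A_+(x,0)+\frac12B_+(x,0)$.

The nonreal poles of $M_+$ are the conjugates of the eigenvalues. As usual, an imaginary eigenvalue corresponds to a kink and a pair $(\lambda,-\bar\lambda)$ to a breather. Explicit kinks and breathers are given in [14].

The definition also admits real poles, as occur for the algebraic soliton of the derivative NLS equation, and a pole at infinity. An example of the latter is
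$$u(x,t)=\min\{0,\max(x+t,-2\pi)\}.\tag{4.2}$$
This is a solution, because $u_t-u_x\cos u=1-\cos u$ has $x$-derivative $\sin u$. It has $E=2\pi$. On the sloping part $L^2=-\frac14I$, so $e^{2\pi L}=-I$ and $a=-e^{2\pi i\lambda}$. Thus (4.2) is a soliton without eigenvalues.

## 5 Limit profiles

Let $u$ be a solution, let $t_n\to\infty$, and let $x_n\in\mathbb R$ be arbitrary. After passing to a subsequence we may assume that:

- $u(x_n+\cdot,t_n)-2\pi k_n\to U\in\mathcal E$ locally uniformly, for some integers $k_n$;
- $x_n/t_n\to v\in[-\infty,\infty]$;
- the functions $\mu_\pm(x_n,t_n,\cdot)$ converge.

Define $\rho\in[0,\infty]$ by $c(\rho)=\min(v,-1)$.

The slopes converge weak-$*$, so the transfer matrices of the $x$-part converge on bounded intervals. By (3.2), the limits of $\mu_\pm(x_n+x,t_n)$ are bounded in $x$. They are therefore multiples of the eigenfunctions of $U$:
$$\mu_-(x_n+x,t_n)\to a_LM_-(x),\qquad\mu_+(x_n+x,t_n)\to a_RM_+(x),\qquad a=a_LA\,a_R.\tag{5.1}$$
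Since $a\not\equiv0$, letting $x\to\mp\infty$ shows that $a_L(\lambda)$ and $a_R(\lambda)$ are admissible.

### 5.1 Localization of the spectrum

**Lemma 5.1.** *(a) All zeros of $A$ lie on $|\lambda|=\rho$.*

*(b) If $s$ is real and $|s|\notin\{0,\frac12,\rho\}$, then $|A(\lambda)|\to1$ as $\lambda\to s$.*

*(c) If $\frac12<|s|<\rho$, some half-disc at $s$ contains no zero of $A_+(-k,\cdot)$ for all large integers $k$. If $|s|>\max(\frac12,\rho)$, the same holds for $A_-(k,\cdot)$.*

*Proof.* We first treat the region $|\lambda|<\rho$. Put $p_k=(x_{n_k}-k,t_{n_k})$ and $p_k'=(k,0)$, where $n_k$ grows so fast that
$$k/t_{n_k}\to0,\qquad a_-(p_k)\to a_L,\qquad a_+(p_k)\to Aa_R.$$
Let $h_k=h(p_k,p_k')$. By (2.4), the exponential in (3.6) tends to zero in this part of $\mathbb C_+$. For each $r<\rho$ and large $k$, it is at most one in modulus when $|\lambda|\le r$ and $\eta\ge0$. Since $a_+(p_k')\to1$, we obtain $ah_k\to a_L$. By the maximum principle $h_k$ converges to an analytic function, namely
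$$h_k\to\frac1{Aa_R}.\tag{5.2}$$
This proves (a) for $|\lambda|<\rho$.

Now let $D$ be a half-disc at $s$ whose closure lies in $0<|\lambda|<\rho$ and misses $|\lambda|=\frac12$. The sequence $h_k$ is tame in $D$. Indeed, by (3.6) we may take for $\Gamma_k$ the product of $Ga$ with the four functions $G$ that Lemma 3.3(b) assigns to $(a_\pm,b_\pm)$ at $p_k$ and $p_k'$.

Suppose $|s|<\frac12$. Then (2.6), (5.2) and Lemma 3.2(a) give $\liminf|Aa_R|\ge1$ at $s$. By Lemma 3.3(c), both $|A|$ and $|a_R|$ have upper limit at most one. This proves (b).

Suppose $|s|>\frac12$. We wish to argue in the same way with $1/h_k$, so we must exclude zeros of $h_k$ near the real axis. Let $D'$ be the half-disc at $s$ of half the radius. Put
$$g_k=h\bigl((Y_k,t_{n_k}),p_k\bigr),\qquad\tilde g_k=h\bigl((Y_k,0),p_k'\bigr),\qquad f_k=\frac{h_kg_k}{\tilde g_k}.$$
Choose $Y_k$ so large that $g_k\to Aa_R$, $\tilde g_k\to1$, and the error in (2.8) at time $t_{n_k}$ tends to zero on $\overline D$. By Hurwitz's theorem, we may also choose $n_k$ and $Y_k$ so that $g_k$ has a zero in $D'$ whenever $A_+(-k,\cdot)$ does.

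The mass of $\tilde g_k$ tends to zero, so for large $k$ it has no zeros in $\overline D$. Thus $f_k$ is analytic on $\overline D$, and $f_k\to1$ in $D$. Its three factors are tame, so Lemma 3.2(b) shows that $\log|f_k|\to0$ in $L^1$ of every smaller half-disc.

Apply (2.7) to both sides of the identity
$$T\bigl((Y_k,t_{n_k}),p_k\bigr)\,T(p_k,p_k')=T\bigl((Y_k,t_{n_k}),(Y_k,0)\bigr)\,T\bigl((Y_k,0),p_k'\bigr).$$
On the diameter of $D$ this gives $f_k(1-z_k)=1+o(1)$ uniformly, with $|z_k|<1$. Hence $|\arg f_k|\le\frac\pi2+o(1)$ there.

Let $\varphi\ge0$ be a smooth, radially nonincreasing function centered at $s$. Suppose it equals one on $\overline{D'}$ and vanishes near the arc of $\partial D$. Its normal derivative on $\mathbb R$ vanishes, and its total variation on $\mathbb R$ is $2$. Green's formula and the Cauchy–Riemann equations give
$$2\pi\sum_{f_k(\lambda)=0}\varphi(\lambda)=\iint_D\log|f_k|\,\Delta\varphi-\int_{\mathbb R}\arg f_k\,d\varphi\le\pi+o(1).$$
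So for large $k$ neither $h_k$ nor $g_k$ vanishes in $\overline{D'}$. The statement about $g_k$ proves (c).

By Lemma 3.2(b), $1/h_k$ is now tame in $D'$. From (2.6) and Lemma 3.2(a) we get $\limsup|Aa_R|\le1$ at $s$. By Lemma 3.3(c), both $|A|$ and $|a_R|$ have lower limit at least one. This proves (b).

In the region $|\lambda|>\rho$, take instead $p_k=(-k,0)$ and $p_k'=(x_{n_k}+k,t_{n_k})$. The exponential in (3.6) again decays, and $h_k\to1/(Aa_L)$. The argument applies unchanged with $g_k=h(p_k',(-Y_k,t_{n_k}))$ and $\tilde g_k=h(p_k,(-Y_k,0))$. $\square$

### 5.2 Multiplicities

For $\lambda_0\in\mathbb C_+$, let $\operatorname{ord}F$ be the order of vanishing of $F$ at $\lambda_0$. For real $\lambda_0$, put
$$\operatorname{ord}F=-\limsup_{\eta\downarrow0}\ \eta\log|F(\lambda_0+i\eta)|.$$
Suppose $F$ is of bounded type, that is, a quotient of bounded analytic functions. Then the point mass at a real $\lambda_0$ in its canonical factorization contributes exactly the factor $\exp\bigl(-i\operatorname{ord}F/(\lambda-\lambda_0)\bigr)$. This is [2, Theorems 9 and 10] in the variable $-1/(\lambda-\lambda_0)$. So in both cases $\operatorname{ord}$ is additive on products. Admissible functions are of bounded type by Lemma 3.3(b).

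**Lemma 5.2.** *Let $0<\rho<\infty$. The zeros of $A$ are simple. If $\rho<\frac12$, then $\operatorname{ord}A\le0$ at $\pm\rho$.*

*Proof.* Let $\lambda_0$ be a point of $\mathbb C_+$, or one of $\pm\rho$ if $\rho<\frac12$. In the real case, Lemma 3.3(b) shows that all eigenfunctions are uniformly bounded near $\lambda_0$.

We claim that the vectors $\mu_\pm$ and $M_\pm$ have order zero. For $\lambda_0\in\mathbb C_+$ they simply do not vanish. For real $\lambda_0$, the order of $\mu_+(x)$ does not depend on $x$, because the transfer matrix is analytic and invertible there. This order lies between $0$ and
$$\operatorname{ord}a_+(x)\le-(1+\lambda_0^2)\log|G(i)a_+(x,i)|,$$
and the right side tends to zero as $x\to+\infty$. The other vectors are treated in the same way.

The vectors $\ell\in\mathbb C^2$ with $\operatorname{ord}(\ell\cdot M_+(0))>0$ thus form a proper subspace, and similarly for the other three eigenfunctions. So we may fix $\ell,\ell'$ such that $\ell\cdot M_\pm(0)$ and $\det(\ell',\mu_\pm(0,0))$ all have order zero. Let $\Pi$ be the product of these four functions. Set
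$$F_\pm=\bigl(\ell\cdot\psi_\pm(x_n,t_n)\bigr)\det\bigl(\ell',\psi_\mp(0,0)\bigr),\qquad W_n=F_-\,\partial_\lambda F_+-F_+\,\partial_\lambda F_-.$$
The exponentials $e^{\pm i\theta}$ cancel in $W_n$, and $\partial_\lambda\theta(x_n,t_n)/t_n\to\frac14(\lambda^{-2}-\rho^{-2})$. By (5.1),
$$\frac{W_n}{t_n}\to\frac i2\bigl(\lambda^{-2}-\rho^{-2}\bigr)\,\Pi\,a_La_R.\tag{5.3}$$
On the other hand, (3.5) gives $F_--F_+=aS_n$ with $S_n$ analytic in $\mathbb C\setminus\{0\}$. Hence
$$W_n=aS_n\,\partial_\lambda F_+-F_+\,\partial_\lambda(aS_n).\tag{5.4}$$

Let $j=\operatorname{ord}a$. If $\lambda_0\in\mathbb C_+$, then $\operatorname{ord}W_n\ge j-1$ by (5.4). So $\operatorname{ord}(a_La_R)\ge j-1$ by (5.3), and $\operatorname{ord}A\le1$.

If $\lambda_0$ is real, Cauchy's estimates give, near $\lambda_0$,
$$\frac{|W_n|}{t_n}\le\frac C\eta,\qquad|W_n|\le\frac{C_n}{\eta^2}\bigl|e^{-ij/(\lambda-\lambda_0)}\bigr|.$$
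The first bound follows from the definition of $W_n$, and $C$ is independent of $n$. The second follows from (5.4), since $ae^{ij/(\lambda-\lambda_0)}$ is bounded near $\lambda_0$.

In a small disc $|\lambda-\lambda_0-ir|<r$ we have $|\lambda-\lambda_0|^2\le2r\eta$, with equality on the boundary. The function
$$(\lambda-\lambda_0)^4e^{ij/(\lambda-\lambda_0)}\,W_n/t_n$$
is therefore bounded in this disc for each $n$, and bounded on its boundary independently of $n$. By the maximum principle it is uniformly bounded in the disc. Now (5.3) gives $\operatorname{ord}(a_La_R)\ge j$, so $\operatorname{ord}A\le0$. $\square$

### 5.3 Analytic continuation

We use the following case of Levinson's theorem [9, Chapter VII]: functions that are analytic in a domain and satisfy there a common bound $Ce^{C/|\eta|}$ form a normal family.

**Proposition 5.3.** *The limit $U$ is a soliton. Its eigenvalues and real poles lie on $|\lambda|=\rho$. There are finitely many eigenvalues unless $0<\rho<\frac12$, and no real poles unless $\frac12<\rho<\infty$.*

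*Proof.* *Step 1: the spectral function.* By Lemma 5.1(b), the boundary measure in the canonical factorization of $A$ is carried by $\{0,\pm\frac12,\pm\rho\}$. It has no mass at $0$ or $\pm\frac12$, by (3.7) and (3.4). At $\pm\rho$ we have $\operatorname{ord}A\ge0$ by (3.4). The reverse inequality follows from Lemma 5.2 if $\rho<\frac12$, and from Lemma 3.3(c) if $\rho>\frac12$.

Together with Lemmas 5.1(a) and 5.2, this proves (S1). By Lemma 3.3(a), $\Sigma$ is empty unless $0<\rho<\frac12$, in which case $\Sigma\subset\{\pm\rho\}$. In particular, $A$ is analytic and nonzero near $\mathbb R\setminus\Sigma$.

*Step 2: continuation.* For almost every real $\lambda$, put $n_\pm=|A_\pm|^2+\kappa|B_\pm|^2$. Expanding (3.3) gives
$$|A|^2+\kappa\,\bigl|A_-\overline{B_+}+B_-\overline{A_+}\bigr|^2=n_-n_+.$$
By Lemma 3.3(c), $n_\pm\le1$ where $\kappa>0$ and $n_\pm\ge1$ where $\kappa<0$. Since $|A|=1$, in both cases $n_\pm=1$ and $A_-\overline{B_+}+B_-\overline{A_+}=0$. Combined with (3.3), these relations give (4.1) almost everywhere.

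Define $A_+$ and $B_+$ in $\mathbb C_-$ by (4.1). Near $(-\frac12,\frac12)\setminus\Sigma$ they are locally bounded on both sides of the axis, so by Morera's theorem they are analytic across it. For $|s|>\frac12$ the same argument applies to $1/A_+$ and $B_+/A_+$, by Lemma 3.3(c). So $M_+$ is meromorphic there.

*Step 3: real poles.* Suppose $M_+$ has a pole of order $j\ge1$ at a real $s$ with $|s|>\frac12$. The order does not depend on $x$. It equals the order of the pole of $A_+$, since $B_+/A_+$ is analytic at $s$.

The functions $(\lambda-s)^jA_+(x,\lambda)$, $x\in\mathbb R$, are analytic in a fixed disc about $s$. They form a normal family by (3.2), (4.1) and Levinson's theorem. They have no real zeros in the disc, because $|A_+|\ge1$ there. As $x\to-\infty$ they tend to $(\lambda-s)^jA$, and as $x\to+\infty$ they tend to $(\lambda-s)^j$. By Hurwitz's theorem, in both limits $A_+(x,\cdot)$ has nonreal zeros that tend to $s$.

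Zeros of $A_+$ in $\mathbb C_-$ are conjugates of zeros of $A_-$ in $\mathbb C_+$. As $x\to-\infty$ the mass of $A_-$ tends to zero, so by Lemma 3.3(a) the zeros just found lie in $\mathbb C_+$. As $x\to+\infty$ the mass of $A_+$ tends to zero, so they come from zeros of $A_-$. Lemma 5.1(c) now forces $|s|=\rho$.

*Step 4: the points $\pm\frac12$.* By Step 3 these are isolated singularities. By (3.2) and (4.1), the functions $A_+(\pm\frac12+\epsilon z)$ and $\sqrt\epsilon\,B_+(\pm\frac12+\epsilon z)$ are bounded by $Ce^{C/|\operatorname{Im}z|}$ on $\frac12<|z|<2$, uniformly for small $\epsilon$. Levinson's theorem bounds them on $|z|=1$. Thus $A_+=O(1)$ and $B_+=O(|\kappa|^{-1/2})$, and the singularities are removable. This proves (S2).

*Step 5: infinity.* In a punctured neighborhood of infinity, Lemma 3.3(c) and (4.1) show that $B_+/A_+$ is bounded and that $1/A_+=O(e^{C|\lambda|})$. The function $1/A_+$ is analytic there, and has no zeros by Step 3. It is therefore $e^{-i\lambda y}$ times a function meromorphic at infinity. The symmetry $\lambda\mapsto-\bar\lambda$ makes $y$ real. This proves (S3). $\square$

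## 6 Soliton resolution

Let $t_n\to\infty$, write $u_n=u(\cdot,t_n)$, and let $\langle z\rangle=\operatorname{dist}(z,2\pi\mathbb Z)$. We extract profiles one at a time, passing to subsequences as needed.

Suppose that limit profiles $U_1,\dots,U_J$ have been found at mutually diverging points $x_n^1,\dots,x_n^J$. Put
$$r_n^J=u_n-\sum_{j\le J}U_j(\cdot-x_n^j),\qquad\delta_J=\lim_{n\to\infty}\ \max_x\ \langle r_n^J(x)\rangle.$$
If $\delta_J=0$, we stop. Otherwise let $x_n^{J+1}$ be a point where the maximum is attained. Since $\langle r_n^J\rangle\to0$ locally uniformly around each $x_n^j$, the new point diverges from the earlier ones. Section 5 provides a soliton $U_{J+1}$ at $x_n^{J+1}$, and $\langle U_{J+1}(0)\rangle=\delta_J$.

The slope bound gives $E(U_{J+1})\ge C\delta_J^3$ for an absolute constant $C>0$. Fatou's lemma gives $\sum_jE(U_j)\le E(u_0)$. Hence $\delta_J\to0$. Finally, $r_n^J$ is continuous and vanishes at $+\infty$, so $\|r_n^J\|_\infty=\max\langle r_n^J\rangle$ whenever the latter is less than $\pi$. A diagonal subsequence now gives the decomposition in the following theorem.

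**Theorem 6.1.** *Let $u_0\in\mathcal E$, let $a$ be its spectral function, and let $u$ be the solution of (1.1) with $\nu=1$ and initial value $u_0$. Every sequence $t_n\to\infty$ has a subsequence with the following property. There is a finite (possibly empty) or countable family of nonzero solitons $U_j$, and there are points $x_n^j$ with $|x_n^i-x_n^j|\to\infty$ for $i\ne j$, such that*
$$\lim_{J\to\infty}\ \limsup_{n\to\infty}\ \Bigl\|u(\cdot,t_n)-\sum_{j\le J}U_j(\cdot-x_n^j)\Bigr\|_{L^\infty(\mathbb R)}=0.$$
*Moreover:*

*(i) A point of $\mathbb C_+$ at which $a$ vanishes to order $m\ge0$ is an eigenvalue of exactly $m$ of the $U_j$.*

*(ii) If $U_j$ has eigenvalues or real poles, they lie on one circle $|\lambda|=\rho_j$, and*
$$\frac{x_n^j}{t_n}\to c(\rho_j)=-1-\frac1{4\rho_j^2}.$$
*They are finite in number unless $\rho_j<\frac12$ and $a$ has infinitely many zeros on this circle.*

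*(iii) If some eigenvalue of $U_j$ is a simple zero of $a$, then $x_n^j-c(\rho_j)t_n$ converges.*

*(iv) $\sum_jE(U_j)\le E(u_0)$. If $U_j$ has no eigenvalues, then $E(U_j)$ is a positive multiple of $2\pi$.*

*Proof.* The decomposition and the inequality in (iv) were established above. Part (ii) follows from Proposition 5.3 and (5.1).

For (i), fix a closed disc $\Omega\subset\mathbb C_+$ centered at the given point. We first show that $a_I$ has no zeros in $\Omega$ if the oscillation of $u_n$ on the interval $I$ is less than a constant depending only on $\Omega$. For the potential $q1_I$, the ratio $z=b_-/a_-$ vanishes at the left end of $I$ and satisfies
$$z_x=2i\lambda z+iq(1-\kappa z^2),\qquad z(x)=i\int_{I\cap(-\infty,x)}e^{2i\lambda(x-y)}(1-\kappa z^2)\,du_n(y).$$
As long as $|z|\le1$, the derivative $z_x$ is bounded, and integration by parts gives $|z|\le C_\Omega\operatorname{osc}_Iu_n$. For small oscillation, $|z|$ therefore never reaches one. Since $(\log a_-)_x=i\kappa qz$ is integrable, $a_I\ne0$.

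Now choose $R_n\to\infty$ slowly, and cut the line at the points $x_n^j\pm R_n$, $j\le J$. This produces $J$ central intervals and $J+1$ gaps. If $R_n$ grows slowly enough, then $a_I$ for the $j$-th central interval tends to the spectral function $A^{(j)}$ of $U_j$. Also, the oscillation of $u_n$ on any fixed neighborhood of a cut tends to zero. Integration by parts in (3.1) then shows that $b_-\to0$ at the cuts, for the truncated potentials as well. Repeated use of (3.3) gives
$$a=\lim_{n\to\infty}\ \prod_{j\le J}A^{(j)}\prod_{\text{gaps }I}a_I.$$
On each gap the oscillation of $u_n$ is at most $2\delta_J+o(1)$. For large $J$ the gap factors thus have no zeros in $\Omega$. By Hurwitz's theorem, $a$ and $\prod_{j\le J}A^{(j)}$ vanish to the same order at the center of $\Omega$. Each $A^{(j)}$ has simple zeros, so (i) follows.

For (iii), let $\lambda_0$ be the simple zero. At $\lambda_0$ the solutions $\psi_\pm$ are proportional, so $\mu_-=Ce^{2i\theta}\mu_+$ with $C\ne0$ independent of $(x,t)$. By (5.1), neither $a_L$ nor $a_R$ vanishes at $\lambda_0$. Both $\mu_\pm(x_n^j,t_n,\lambda_0)$ therefore have nonzero limits. Hence $\operatorname{Im}\theta(x_n^j,t_n,\lambda_0)$ converges, and (2.4) gives the claim.

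For (iv), if $U_j$ has no eigenvalues, then (S1) and (3.7) give $A^{(j)}=\pm e^{iE(U_j)\lambda}$. By (3.4) this equals one at both $\lambda=\pm\frac12$, so $E(U_j)\in2\pi\mathbb Z$. $\square$

**Corollary 6.2.** *Let $u_0\in\mathcal E$ and $E(u_0)<2\pi$. Then $\|u(\cdot,t)\|_\infty\to0$ as $t\to\infty$ if and only if $a$ has no zeros in $\mathbb C_+$. The statement fails for $E(u_0)=2\pi$.*

*Proof.* If $a$ has no zeros, then by (i) and (iv) there are no profiles along any sequence of times. If $a$ has a zero, then by (i) there is always a nonzero profile. The solution (4.2) has $E=2\pi$, has no eigenvalues, and does not decay. $\square$

Theorem 6.1 gives no rate of convergence and does not describe the radiation beyond its uniform decay. It also does not determine the velocities of solitons that have neither eigenvalues nor real poles, such as (4.2). By (iv), there are at most $E(u_0)/2\pi$ of these.
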